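\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA*}{Theorem A}
\newtheorem*{thmB*}{Theorem B}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Cut}{{\rm Cut}\,}
\newcommand{\Jn}{{\rm Join}\,}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\T}{\mathcal T}

\begin{document}

\title{Unique factorisation of Kronecker products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Schur functions can be combined by the Littlewood--Richardson product, by plethysm, and by the Kronecker product $*$, which records tensor products of irreducible representations of the symmetric group. For each operation one would like to know: {\em can the factors be recovered from the product?} Rajan proved that they can for Littlewood--Richardson products \cite{Rajan}. Bowman and Paget proved the same for the plethysm of two Schur functions, with a short list of exceptions \cite{BP}. This paper treats the remaining product.

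A Kronecker product is unchanged if we reorder its factors or conjugate an even number of them. We call two tuples of partitions {\sf equivalent} if they are related by these moves. Our first theorem says that there is almost never any further ambiguity.

\begin{thmA*}
Fix $r\geq2$ and let $n$ be sufficiently large. All $r$-tuples $(\la^1,\dots,\la^r)$ of partitions of $n$, apart from a proportion of at most $\exp(-n^{1/(200r)})$, have the following property. If $\mu^1,\dots,\mu^r$ are arbitrary partitions of $n$ and
$$s_{\la^1}*\dots*s_{\la^r}=s_{\mu^1}*\dots*s_{\mu^r},$$
then $(\mu^1,\dots,\mu^r)$ is equivalent to $(\la^1,\dots,\la^r)$.
\end{thmA*}

Much of the literature on Kronecker products concerns hooks and partitions with few rows, and such families are too small for Theorem A to say anything about them. We therefore also ask: {\em what happens when the Durfee squares are bounded?} Here there are no exceptions at all in large degree, and even the number of factors is determined. A partition is {\sf linear} if it is a single row or column.

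\begin{thmB*}
Fix $r,d\geq1$ and let $n$ be sufficiently large in terms of $r$ and $d$. Let $\la^1,\dots,\la^r$ be non-linear partitions of $n$ of Durfee size at most $d$. If $\mu^1,\dots,\mu^s$ are any number of arbitrary non-linear partitions of $n$ and
$$s_{\la^1}*\dots*s_{\la^r}=s_{\mu^1}*\dots*s_{\mu^s},$$
then $r=s$ and the two tuples are equivalent.
\end{thmB*}

These theorems fall short of a full classification. We do not decide whether the exceptional set in Theorem A is empty for large $n$, and our bound on $n$ in Theorem B is not explicit. Non-trivial coincidences do occur in small degree (Example~\ref{six}).

Finding a combinatorial rule for Kronecker products is Problem 10 on Stanley's list \cite{Sta00}. Their constituents also govern the spectra of quantum marginals \cite{CM} and play a basic role in Geometric Complexity Theory \cite{MS}. We know of few earlier results that bear on factorisation. Bessenrodt and Kleshchev showed that a product of two non-linear factors is never a multiple of a single Schur function \cite{BK}. Hung, Moret\'o and Morotti showed that the zeros of an irreducible character determine it up to a sign twist \cite{HMM}, which settles equalities between Kronecker powers. Finally, when nearly all nodes of every factor lie in the first row, the Murnaghan--Littlewood theorem reduces the question to that of Rajan.

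The proof in \cite{BP} rests on an explicit description of maximal constituents. We work instead with character values. For Theorem B we use permutations with a long cycle to pass to an identity in a polynomial ring. For Theorem A we use permutations of small support, on which normalised characters are the polynomial functions of Kerov and Olshanski \cite{KO}, and we show that non-trivial solutions are confined to a variety of large codimension.

\section{Partitions, symmetric functions\\ and normalised characters}

For $\la\vdash n$ we write $\ell(\la)$ for the length, $\la^T$ for the conjugate, and $\chi^\la$ for the irreducible character of $\Sym_n$. The product $s_\la*s_\mu$ corresponds to the pointwise product $\chi^\la\chi^\mu$. The {\sf Durfee size} $d(\la)$ is the number of $i$ with $\la_i\geq i$. The {\sf coordinates} $(a\,|\,b)$ of $\la$ are the numbers
$$a_i=\la_i-i+\tfrac12,\qquad b_i=\la^T_i-i+\tfrac12\qquad(1\leq i\leq d(\la)).$$
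They are positive and their sum is $n$. We set
$$p^*_k(\la)=\sum_{i\geq1}\Big((\la_i-i+\tfrac12)^k-(-i+\tfrac12)^k\Big)=\sum_{i\leq d(\la)}\big(a_i^k-(-b_i)^k\big).$$

Write $n^{\downarrow k}=n(n-1)\cdots(n-k+1)$, and write $\sqcup$ for the union of multisets of parts. Given a partition $\sigma$, the {\sf normalised character} is
$$\Ch_\sigma(\la)=n^{\downarrow|\sigma|}\,\frac{\chi^\la(\sigma\sqcup(1^{n-|\sigma|}))}{\chi^\la(1^n)},$$
which is taken to be zero if $|\sigma|>n$. Thus $\Ch_{\sigma\sqcup(1^j)}=(n-|\sigma|)^{\downarrow j}\Ch_\sigma$. We shall make constant use of the following facts.

\begin{thm}[{\cite{KO,IK}, see also \cite[Sections 1 and 4]{IO}}]\label{KO}\leavevmode
\begin{enumerate}
\item The functions $p^*_k$ are algebraically independent. If $p_k^*$ is given degree $k$, then $\Ch_\sigma$ equals $\prod_jp^*_{\sigma_j}$ plus a polynomial in the $p_k^*$ of lower degree.
\item Fix permutations of cycle types $\sigma$ and $\tau$ on disjoint sets of sizes $|\sigma|$ and $|\tau|$. Then $\Ch_\sigma\Ch_\tau=\sum\Ch_\pi$. The sum is over all ways of gluing the two sets along a partial matching, and $\pi$ is the cycle type of the product of the two permutations on the glued set.
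\end{enumerate}
\end{thm}

In particular $\Ch_\sigma(\la)=P_\sigma(a\,|\,b)$ for a polynomial $P_\sigma$ whose value is unchanged by appending zeros to $a$ and $b$. Moreover, the functions $n$ and $y_k=\Ch_{(k+1)}$, for $k\geq 1$, are algebraically independent.

A {\sf type} is a partition with no part equal to $1$. The {\sf rank} of a partition $\sigma$ is $|\sigma|-\ell(\sigma)$, and $\T_K$ denotes the set of types of rank $K$. Each of these has size at most $2K$. Expressions for characters in terms of their values on cycles go back to Katriel \cite{Kat}, and results very close to the next lemma appear in \cite[Section 2]{Lee}. We include a short proof.

\begin{lem}\label{Q}
Give $y_k$ weight $k$ and $n$ weight $0$. For $\sigma\in\T_K$ we have $\Ch_\sigma=Q_\sigma(n,y_1,\dots,y_K)$, where every monomial of the polynomial $Q_\sigma$ has weight in $\{K,K-2,\dots\}$. If $K\geq1$, the coefficient of $y_K$ is a non-zero constant $\ep(\sigma)$.
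\end{lem}

\begin{proof}
Write $\sigma=\tau\sqcup(l)$ and expand $\Ch_\tau\Ch_{(l)}$. The empty matching gives $\Ch_\sigma$. Every other term has $|\pi|<|\sigma|$ and has rank in $\{K,K-2,\dots\}$. If its rank is $K$, then minimal factorisations of the two permutations into transpositions together form a forest covering the glued set, and so $\pi$ has no part $1$. Induction on $|\sigma|$ produces $Q_\sigma$ and shows that its terms of weight $K$ do not involve $n$.

For a rectangle with $p$ rows and $q$ columns, Stanley's formula \cite[Theorem 1]{Sta03} reads
$$\Ch_\sigma=(-1)^{|\sigma|}\sum_{uv=w}p^{c(u)}(-q)^{c(v)},$$
where $w\in\Sym_{|\sigma|}$ has cycle type $\sigma$ and $c$ counts cycles. Hence $n$ and all $y_k$ are divisible by $p$, and $y_k$ has degree at most $k+1$ in $q$. So only the term $\ep(\sigma)y_K$ of $Q_\sigma$ can contribute to the coefficient of $pq^{K+1}$. That coefficient is non-zero, as we see by taking $v$ to be an $\ell(\sigma)$-cycle meeting every cycle of $w$.
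\end{proof}

\begin{eg}
We have $Q_\varnothing=1$, $Q_{(k+1)}=y_k$, and
$$Q_{(2,2)}=y_1^2-4y_2-2n(n-1),\qquad Q_{(3,2)}=y_1y_2-6y_3-6(n-2)y_1.$$
\end{eg}

Fix $n$ and let $f$ be a function on types. We extend it by $f(\sigma\sqcup(1^j))=(n-|\sigma|)^{\downarrow j}f(\sigma)$ and define
$$(\Cut f)(\sigma)=\sum_{j}\sigma_j\sum_{u=1}^{\sigma_j-1}f(\sigma\text{ with $\sigma_j$ replaced by $u$ and $\sigma_j-u$}).$$
The case $\tau=(2)$ of Theorem~\ref{KO}(2) is the classical cut-and-join equation
\begin{equation}\label{cj}
y_1Q=\Cut Q+\Jn Q
\end{equation}
for the function $Q\colon\sigma\mapsto Q_\sigma$. All we need to know about the linear operator Join is that the values of $\Jn f$ on $\T_K$ depend only on those of $f$ on $\T_{K+1}$. Similarly, the values of $\Cut f$ on $\T_K$ depend only on those of $f$ on $\T_{K-1}$.

\begin{lem}\label{down}
Let $2K\leq n$, and let $f$ be a function from the types of rank at most $K$ to a field of characteristic zero. Suppose that $xf=\Cut f+\Jn f$ in ranks less than $K$, for some scalar $x$. If $f$ vanishes on $\T_{K-1}$ and $\T_K$, then $f=0$.
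\end{lem}

\begin{proof}
Otherwise choose $\pi$ of maximal rank with $f(\pi)\neq0$, and among these choose one with as many parts $2$ as possible. Put $\sigma=\pi\sqcup(2)$. The equation gives $(\Cut f)(\sigma)=0$. Cutting a part of $\sigma$ larger than $2$ leaves more parts $2$ than $\pi$ has, and so contributes nothing. Therefore $(\Cut f)(\sigma)$ is a positive multiple of $f(\pi)$, a contradiction.
\end{proof}

\begin{lem}\label{separate}
Let $n$ be large and let $\la,\mu\vdash n$ with $\la_1,\la_1^T\leq n^{3/5}$. If $y_k(\la)=y_k(\mu)$ for all $k\leq n^{2/5}$, then $\la=\mu$.
\end{lem}

\begin{proof}
By Theorem~\ref{KO}(1) we have $p_k^*(\la)=p_k^*(\mu)$ for $k\leq n^{2/5}$. Since $p_3^*(\mu)=p_3^*(\la)\leq n^{11/5}$, the coordinates of both partitions are at most $n^{11/15}$. Up to a power of $z$, the sum $\sum_i(z^{\la_i-i}-z^{\mu_i-i})$ is therefore a polynomial of degree $O(n^{11/15})$. Its coefficients lie in $\{0,\pm1\}$, and it vanishes at $z=1$ to order at least $n^{2/5}$. By \cite{BEK}, a non-zero polynomial of degree $M$ with such coefficients vanishes at $1$ to order $O(\sqrt M)$. As $11/30<2/5$, the sum is zero.
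\end{proof}

We shall also need the classical {\sf character polynomials} \cite[I.7, Example 14]{Mac}. Let $m_l(\rho)$ be the number of parts of $\rho$ equal to $l$. For a partition $\kappa$, set
$$X_\kappa=\sum_{j\geq0}(-1)^j\sum_{\rho\vdash|\kappa|-j}\chi^{\kappa/(1^j)}(\rho)\prod_l\binom{m_l}{m_l(\rho)}\in\QQ[m_1,m_2,\dots].$$
We evaluate this at a permutation by letting $m_l$ be its number of $l$-cycles. On each $\Sym_N$ this gives the virtual character of the Jacobi--Trudi determinant $s_{(N-|\kappa|,\kappa)}$, as one sees by expanding along the first row. Give $m_l$ degree $l$ and identify $lm_l$ with the power sum $p_l$. Then the top homogeneous component of $X_\kappa$ is $s_\kappa$.

For $\la\vdash n$ and $i\leq d(\la)$ we put
$$\kappa^i(\la)=(\la_1+1,\dots,\la_{i-1}+1,\la_{i+1},\la_{i+2},\dots).$$
This partition has size $n-a_i-\frac12$ and length $\ell(\la)-1$. Permuting the rows of a determinant shows that, for $\kappa=\kappa^i(\la)$ and any integer $k$,
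\begin{equation}\label{straighten}
s_{(\la_1,\dots,\la_i-k,\dots)}=(-1)^{i-1}s_{(n-k-|\kappa|,\kappa)}.
\end{equation}
Taking $k=0$, we see that $n$ and $\kappa^i(\la)$ together determine $\la$.

Finally, we record two results for use in the next section.

\begin{thm}[\cite{BR}]\label{BR}
Every constituent $s_\nu$ of $s_\la*s_\mu$ satisfies $d(\nu)\leq2d(\la)d(\mu)$.
\end{thm}

\begin{thm}[\cite{DZ}]\label{DZ}
Let $N\geq3$ and let $\pi\neq\varnothing$ be a partition with $\pi_N=0$. If the integers $\pi_i+N-i$, for $1\leq i\leq N$, have greatest common divisor $1$, then the polynomial $s_\pi(x_1,\dots,x_N)$ is irreducible.
\end{thm}

\section{Kronecker products of bounded Durfee size}

This section contains the proof of Theorem B, and we keep its hypotheses throughout. We put $e=(2d)^r$ and $D=e^2$, and ``bounded'' means bounded in terms of $D$. We first bound the unknown side of the equation.

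\begin{lem}
We have $s<D$, and $d(\mu^j)<D$ for all $j$.
\end{lem}

\begin{proof}
By Theorem~\ref{BR}, no constituent of the product contains the square $(e^e)$. So the restriction of the product to $\Sym_D$ omits an irreducible character.

If $d(\mu^j)\geq D$, then the restriction of $\chi^{\mu^j}$ contains every irreducible character of $\Sym_D$. So does its product with any character, a contradiction. Next, for $n\geq D^2$, each $\mu^j$ or its conjugate contains both $(D)$ and $(D-1,1)$. The restriction of $\chi^{\mu^j}$ therefore contains the natural permutation character or its sign twist. A product of $D$ such characters contains the regular character, and so $s<D$.
\end{proof}

For the moment we pad both tuples with copies of $(n)$, so that each has $D$ entries. Each of these $2D$ partitions has a coordinate of size at least $n/(2D)$. Consider the numbers $x+\frac12$ and $x\pm x'$, where $x$ and $x'$ are coordinates of one of these partitions. There are boundedly many of them. We may thus choose an interval of integers $J\subseteq[1,n/(3D)]$ which avoids them all and whose length is at least a positive constant, depending only on $D$, times $n$.

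We say that a coordinate is {\sf long} if it exceeds $\max J$. All other coordinates are less than $\min J$, and each of our partitions has a long coordinate. If $\la$ is one of these partitions or the conjugate of one, we define
$$H_\la=\sum_{a_i\text{ long}}(-1)^{i-1}X_{\kappa^i(\la)},\qquad G^\pm_\la=H_\la\pm H_{\la^T}.$$
Note that $G^\pm_{(n)}=1$.

Let $k\in J$. By the choice of $J$, the ways of removing a rim hook of length $k$ from $\la$ are precisely the ways of subtracting $k$ from a long coordinate. We apply the Murnaghan--Nakayama rule, using \eqref{straighten} for the $a_i$ and conjugation for the $b_i$. If $w$ is the disjoint product of a $k$-cycle and $g\in\Sym_{n-k}$, we obtain
\begin{equation}\label{MN}
\chi^\la(w)=H_\la(g)+{\rm sgn}(w)H_{\la^T}(g).
\end{equation}

\begin{prop}\label{identity}
For either sign, $\prod_jG^\pm_{\la^j}=\prod_jG^\pm_{\mu^j}$ in $\QQ[m_1,m_2,\dots]$.
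\end{prop}

\begin{proof}
Let $E$ be the difference of the two sides. For a type $\tau$, let $E_\tau(k)\in\QQ[k]$ be the result of substituting $m_1=n-k-|\tau|$ and $m_l=m_l(\tau)$ for $l\geq2$. It suffices to show that every $E_\tau$ is zero.

Let $\kappa=\kappa^i(\la)$ with $a_i$ long, and put $T(k)=X_\kappa(n-k,0,0,\dots)$. Let $a'$ be obtained from $a$ by replacing $a_i$ with $a_i-k$. For $k$ large and negative, $(n-k-|\kappa|,\kappa)$ is a partition whose coordinates are a rearrangement of $(a'\,|\,b)$. Our substitution therefore sends $X_\kappa$ to
$$T(k)\,P_\tau(a'\,|\,b)/(n-k)^{\downarrow|\tau|}.$$
For the same values of $k$, Frobenius's degree formula gives
$$T(k)=\pm\frac{(n-k)!\prod_{u<v}(a'_u-a'_v)(b_u-b_v)}{\prod_u(a'_u-\frac12)!\,(b_u-\frac12)!\,\prod_{u,v}(a'_u+b_v)}$$
with a constant sign. Hence $T(k+1)/T(k)$ is a rational function of bounded degree. Moreover $T$ has no zero in $J$, since there it is a character degree up to sign. Expanding the two products, we find that
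\begin{equation}\label{expand}
\big((n-k)^{\downarrow|\tau|}\big)^DE_\tau(k)=\sum_IT_I(k)P_{I,\tau}.
\end{equation}
Here $I$ selects one side of the equation and one of $2D$ coordinate positions in each factor on that side. If every selected coordinate is long, then $T_I$ is a signed product of $D$ polynomials $T$ as above, and otherwise $T_I=0$. Each $P_{I,\tau}$ is a polynomial in $k$ and the $4D^2$ coordinates (padded with zeros), and this polynomial depends only on $D$, $I$ and $\tau$.

Regard the coordinates as indeterminates. By Hilbert's basis theorem, the module generated by all the vectors $(P_{I,\tau})_I$ is generated by finitely many of them. Since $T_I$ does not depend on $\tau$, it is enough to prove that $E_\tau=0$ when $|\tau|$ is bounded.

For such $\tau$, equation \eqref{MN} shows that $E_\tau$ vanishes on the set $J'$ of elements of $J$ of one parity. Choose a basis $f_1,\dots,f_M$ for the $\QQ$-span of the summands in \eqref{expand} from among these summands, and write the sum as $\sum c_if_i$. Each $f_i$ has boundedly many zeros in $J$, and $f_i(k+1)/f_i(k)$ has bounded degree. The Casoratian
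$$C(k)=\det\big(f_i(k+2j-2)\big)_{1\leq i,j\leq M}$$
of linearly independent polynomials is non-zero, and $C/(f_1\cdots f_M)$ is a rational function of bounded degree. So $C$ has boundedly many zeros in $J$. For large $n$ there is therefore a $k$ with $C(k)\neq0$ and $k,k+2,\dots,k+2M-2\in J'$. It follows that every $c_i$ is zero.
\end{proof}

We now discard the padding and show that the identity for the plus sign is a factorisation into primes. Let $x$ be the least long coordinate of $\la$. The top component of $G_\la^+$ is the sum of at most two terms:
\begin{equation}\label{top}
(-1)^{i-1}s_{\kappa^i(\la)}\ \text{ if $x=a_i$},\qquad\text{and}\qquad(-1)^{i'-1}s_{\kappa^{i'}(\la^T)}\ \text{ if $x=b_{i'}$}.
\end{equation}
These cannot cancel, because equality of their labels forces $\la=\la^T$ and $i=i'$.

\begin{prop}\label{irreducible}
If $\la$ is one of the $\la^j$ or $\mu^j$, then $G^+_\la$ is irreducible.
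\end{prop}

\begin{proof}
The top component $F$ has positive degree, as $\la$ is non-linear. It suffices to show that $F$ is irreducible, so suppose that $F=fg$ with $f$ and $g$ homogeneous of positive degree.

Let $N$ and $N'$ be the least and greatest lengths of a Schur constituent of $F$. Then $F$ vanishes in $N-1$ variables, and we may suppose that $f$ does too. So every constituent of $f$ has length at least $N$. The greatest length of a constituent of a symmetric function is its total degree as a polynomial in the complete symmetric functions $h_1,h_2,\dots$, and is thus additive. Hence every constituent of $g$ has length at most $N'-N$. In particular $N'>N$.

Both terms of \eqref{top} are therefore present. Conjugating $\la$ if necessary, we may assume that $\kappa=\kappa^i(\la)$ has length $N$ and that $\kappa'=\kappa^{i'}(\la^T)$ has length $N'$. Then $a_1>b_1\geq x$, so $i\geq2$, and both $N=\ell(\la)-1$ and $\kappa_1=\la_1+1$ are large. The rows of $\kappa$ after the $D$th have length at most $D$, so two consecutive non-zero rows are equal. This gives the coprimality needed in Theorem~\ref{DZ}.

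If $N'\geq N+2$, then in $N+1$ variables $F$ equals $\pm s_\kappa$. This is irreducible by Theorem~\ref{DZ}, a contradiction.

If $N'=N+1$, then up to a scalar $g=h_m$ for some $m$, and every constituent of $f$ has length $N$. Put $c=\kappa_N\leq D$. In $N$ variables, $F$ is $\pm(x_1\cdots x_N)^c$ times the irreducible polynomial $s_{\kappa-(c^N)}$. Thus $\kappa=(c+m,c^{N-1})$, where $m$ is large, and $f$ is a multiple of $s_{(c^N)}$. By Pieri's rule $fg$ has $c+1$ constituents. Therefore $c=1$ and $\kappa'=(m,1^N)$. As $\kappa$ is now a hook, we have $i=2$ and $\la_3\leq1$. But then $i'=1$ and $m=\kappa_1'=\la_2^T=2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Propositions~\ref{identity} and~\ref{irreducible} we have $r=s$ and, after reordering, $G^+_{\mu^j}$ is a scalar multiple of $G^+_{\la^j}$. Each label in \eqref{top} determines the partition from which it came, so $\mu^j$ is $\la^j$ or its conjugate.

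Suppose that the number of conjugations is odd. Since $G^-_{\la^T}=-G^-_\la$, Proposition~\ref{identity} gives $\prod_jG^-_{\la^j}=0$. Hence $H_\la=H_{\la^T}$ for some $\la=\la^j$, and comparing top components gives $\la=\la^T$. Conjugating this factor once more changes nothing and makes the number of conjugations even.
\end{proof}

\section{Unique factorisation of almost all Kronecker products}

Class functions form a ring with many zero divisors, and the zeros of one factor can conceal another factor almost entirely.

\begin{eg}\label{six}
In $\Sym_6$, the character $\chi^{(3,2,1)}$ of degree $16$ vanishes on elements of even order. The character $\chi^{(4,2)}$ of degree $9$ vanishes on elements of order divisible by $3$, and each irreducible character of degree $5$ vanishes on $5$-cycles. Therefore
$$s_{(3,2,1)}*s_{(4,2)}*s_{(5,1)}=s_{(3,2,1)}*s_{(4,2)}*s_{(3,3)},$$
since both sides correspond to the regular character.
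\end{eg}

A typical partition has about $\sqrt n$ coordinates, far too many for the method of Section 2. We shall instead treat the values $y_k$ as unknowns and estimate the dimension of the set of solutions.

Fix $n$. A {\sf jet} of order $R$ is a sequence $\phi=(\phi_1,\dots,\phi_R)$ in a field containing $\CC$. We regard it as a function on types of rank at most $R$ by setting $\phi(\sigma)=Q_\sigma(n,\phi_1,\phi_2,\dots)$. A partition $\la\vdash n$ has jets of all orders, given by $\phi_k=y_k(\la)$. The {\sf conjugate} of a jet has entries $(-1)^k\phi_k$. By Lemma~\ref{Q}, conjugation multiplies the values on $\T_K$ by $(-1)^K$. It agrees with conjugation of partitions, and we define equivalence of tuples of jets as before. An equality of two $r$-fold Kronecker products gives a solution of
\begin{equation}\label{main}
\phi^1(\sigma)\cdots\phi^r(\sigma)=\psi^1(\sigma)\cdots\psi^r(\sigma).
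\end{equation}

We say that $(\phi^1,\dots,\phi^r)$ is {\sf non-degenerate in rank $K$} if each of the following two families is linearly independent on $\T_K$:
\begin{itemize}
\item[(N1)] the $2^r$ functions $\ep^{r-|I|}\prod_{i\in I}\phi^i$, for $I\subseteq\{1,\dots,r\}$;
\item[(N2)] the $2r$ functions $\phi^i$ and $\Cut\phi^i$, for $1\leq i\leq r$.
\end{itemize}
We begin by solving \eqref{main} in a single rank.

\begin{lem}\label{onerank}
Suppose that \eqref{main} holds on $\T_K$ and that $(\phi^1,\dots,\phi^r)$ is non-degenerate in rank $K$. Let $E$ be the field generated over $\CC$ by all $\phi^i_k$ and $\psi^i_k$ with $k<K$.
\begin{enumerate}
\item If $\phi^i_k=\psi^i_k$ for all $i$ and all $k<K$, then $\phi^i_K=\psi^i_K$ for all $i$.
\item Each $\phi^i_K$ lies in $E[\psi^1_K,\dots,\psi^r_K]$.
\item If $\psi^1_K,\dots,\psi^r_K$ are algebraically independent over $E$, then on $\T_K$ the functions $\psi^1,\dots,\psi^r$ are non-zero scalar multiples of $\phi^1,\dots,\phi^r$ in some order.
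\end{enumerate}
\end{lem}

\begin{proof}
Put $A_i=\phi_K^i$ and $B_i=\psi^i_K$. By Lemma~\ref{Q}, on $\T_K$ we have $\phi^i=\ep\cdot(A_i+\alpha_i)$ and $\psi^i=\ep\cdot(B_i+\beta_i)$, where the functions $\alpha_i$ and $\beta_i$ take values in $E$. Equation \eqref{main} becomes
\begin{equation}\label{lines}
\prod_i(A_i+\alpha_i(\sigma))=\prod_j(B_j+\beta_j(\sigma)).
\end{equation}
By (N1) and a triangular change of basis, the $2^r$ functions $\prod_{i\in I}\alpha_i$ are linearly independent. On the left, the coefficient of $\prod_{j\neq i}\alpha_j$ is $A_i$. This proves (1). The coefficient can be extracted by a linear functional defined over $E$. Applying it to the right-hand side gives $A_i=L_i(B_1,\dots,B_r)$ for a polynomial $L_i$ over $E$, which proves (2).

Under the hypothesis of (3), equation \eqref{lines} is an identity of polynomials in the $B_j$. By unique factorisation,
$$L_i+\alpha_i(\sigma)=t_i\prod_{j\in S_i}(B_j+\beta_j(\sigma)),$$
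where $t_i\in E^\times$ and the sets $S_i$ are disjoint with union $\{1,\dots,r\}$. If $L_i$ is not constant, its top component determines $t_i$ and $S_i$, so they do not depend on $\sigma$.

Suppose that $|S_i|\geq2$. The terms of degree $|S_i|-1$ then show that $\beta_j$ is constant for each $j\in S_i$. So $\alpha_i$ is constant, contrary to (N1). Hence every $S_i$ is a singleton, as required.
\end{proof}

From now on $r$ is fixed, $n$ is large, and
$$R=\lfloor n^{1/(100r)}\rfloor,\qquad R_0=\lfloor R/(20r)\rfloor,\qquad m=\lfloor\sqrt{R_0}/30\rfloor.$$
The next proposition is the main step. It says that a solution with enough free parameters must be trivial.

\begin{prop}\label{rigid}
Let $\phi^i$ and $\psi^i$ be jets of order $R$ which satisfy \eqref{main} in all ranks up to $R$. Suppose that $(\phi^1,\dots,\phi^r)$ is non-degenerate in all ranks from $R_0$ to $R$. If the entries of the $2r$ jets generate a field of transcendence degree at least $rR-R/10$ over $\CC$, then the two tuples are equivalent.
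\end{prop}

\begin{proof}
Let $E_K$ be the field generated over $\CC$ by the entries of index at most $K$, and let $\delta_K$ be its transcendence degree over $E_{K-1}$. We always have $\delta_K\leq2r$, and Lemma~\ref{onerank}(2) gives $\delta_K\leq r$ for $K>R_0$. Call $K>R_0$ {\sf free} if $\delta_K=r$. Lemma~\ref{onerank}(3) applies in every free rank.

Since $\sum\delta_K\geq rR-R/10$, at most $rR_0+R/10\leq3R/20$ of the ranks in $(R_0,R]$ fail to be free. The interval $(3R_0,R]$ contains at least $17R/80-1>3R/20$ disjoint runs of four integers. So there are four free ranks $K-1,K,K+1,K+2$ with $K\geq3R_0+2$.

Fix $\psi=\psi^j$ and put $x=\psi_1$. In these four ranks $\psi$ equals $t_0\phi^{i_0}$, $t_1\phi^{i_1}$, $t_2\phi^{i_2}$ and $t_3\phi^{i_3}$ respectively, for some non-zero scalars $t_0,\dots,t_3$. Applying \eqref{cj} to $\psi$ and to $\phi^{i_2}$, we obtain
$$xt_1\phi^{i_1}=t_0\Cut\phi^{i_0}+t_2\big(\phi^{i_2}_1\phi^{i_2}-\Cut\phi^{i_2}\big)\qquad\text{on }\T_K.$$
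By (N2) we have $i_2=i_0$ and $t_2=t_0$. Moreover the scalars $xt_1$ and $t_0\phi_1^{i_0}$ are equal, and they are zero unless $i_0=i_1$. The same argument applies on $\T_{K+1}$. We conclude that
\begin{equation}\label{swap}
xt_1\phi^{i_1}=t_0\phi_1^{i_0}\phi^{i_0}\qquad\text{and}\qquad xt_0\phi^{i_0}=t_1\phi_1^{i_1}\phi^{i_1}
\end{equation}
in every rank.

Let $\xi$ equal $t_0\phi^{i_0}$ in ranks of the same parity as $K-1$, and $t_1\phi^{i_1}$ in the other ranks. By \eqref{cj} and \eqref{swap}, we have $x\xi=\Cut\xi+\Jn\xi$. Lemma~\ref{down}, applied to $\psi-\xi$, shows that $\psi=\xi$ in all ranks up to $K$. Every jet takes the value $1$ on the empty type. Hence $\psi$ agrees with one of the $\phi^i$ in all even ranks up to $K$. The index $i$ is the one supplied by Lemma~\ref{onerank}(3) in whichever of the ranks $K-1$ and $K$ is even. So $j\mapsto i$ is a bijection, and after reordering we may take $i=j$.

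We turn to the odd ranks, writing $\phi=\phi^j$. Let $K_0$ be the odd element of $\{R_0,R_0+1\}$. By (N2), $\phi$ is not identically zero on $\T_{K_0}$. By Lemma~\ref{Q}, it follows that $\phi_k\neq0$ for some odd $k\leq K_0$. For odd $l$, Theorem~\ref{KO}(2) writes $y_ky_l$ as a $\QQ[n]$-linear combination of polynomials $Q_\sigma$ of even rank at most $k+l$. Therefore
$$\psi_k\psi_l=\phi_k\phi_l\qquad\text{for all odd }l\leq K_0,$$
since $2K_0\leq K$. Taking $l=k$ and conjugating $\psi$ if necessary, we get $\psi_k=\phi_k$. Then $\psi_l=\phi_l$ for all $l\leq K_0$.

Do this for each $j$. By (N1), the left-hand side of \eqref{main} is non-zero somewhere on $\T_{K_0}$. As $K_0$ is odd, the number of conjugations must be even, and so \eqref{main} still holds. Lemma~\ref{onerank}(1) now extends the agreement up to index $R$.
\end{proof}

To apply this to partitions, we vary the first $R+1$ rows of each $\la^i$ and fix all later rows. We let $x^i\in\CC^{R+1}$ stand for these first rows, subject only to the total size being $n$. The tuples $(x^1,\dots,x^r)$ form an affine space $\Aff$ of dimension $rR$. By Theorem~\ref{KO}(1), each point of $\Aff$ has jets $\phi^1,\dots,\phi^r$ of all orders.

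The function $\phi^i(\sigma)$ is a polynomial on $\Aff$ of degree $|\sigma|$. Its top component is $\prod_jz_{i,\sigma_j}$, where $z_{i,l}$ is the $l$th power sum of $x^i$, viewed on the vector space $\Aff_0$ defined by $z_{1,1}=\dots=z_{r,1}=0$. The $rR$ forms $z_{i,l}$ with $2\leq l\leq R+1$ have no common zero in $\Aff_0$ other than the origin. So they define a finite surjection $\Aff_0\to\CC^{rR}$. For the same reason, the map from $\Aff$ to tuples of jets of order $R$ has finite fibres.

By the {\sf degree} of an algebraic set we mean the sum of the degrees of its irreducible components. We use B\'ezout's inequality in the following forms \cite{Hei}. A set cut out in $\CC^M$ by $m$ polynomials of degree at most $\delta$ has degree at most $\delta^{\min(m,M)}$, and passing to the closure of a linear projection does not increase the degree. Implied constants below depend only on $r$.

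\begin{prop}\label{degenerate}
Let $K\geq R_0$. The points of $\Aff$ which are degenerate in rank $K$ lie in an algebraic set of codimension at least $m$ and degree at most $O(K)^m$.
\end{prop}

\begin{proof}
Let $l$ be one of the $m$ multiples of $6$ in $[12m,18m)$. Since $K\geq l(l+2^{r+1})$, there is a type $\sigma^0\in\T_K$ with fewer than $l-1$ parts equal to $l+1$, at least $2^{r+1}$ parts equal to $l$, and no other parts. For $0\leq e<2^r$, form $\sigma^e$ by replacing $2e$ parts $l$ with $e$ pairs $(l+1,l-1)$. These types all have the same size and rank. The top component of $\phi^i(\sigma^e)$ is $M_i\theta_i^e$, where
$$M_i=\prod_jz_{i,\sigma^0_j},\qquad\theta_i=z_{i,l-1}z_{i,l+1}/z_{i,l}^2.$$

Let $f_l$ be the determinant obtained by evaluating the family (N1) at these $2^r$ types. Its top component is a monomial in the $M_i$ times
$$\det\Big(\ep(\sigma^e)^{r-|I|}\prod_{i\in I}\theta_i^e\Big)_{e,I}.$$
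To see that this is non-zero, put $\theta_i=t^{2^{i-1}}$. The products $\prod_{i\in I}\theta_i$ become distinct powers of $t$, and by the rearrangement inequality a single term of the determinant has the highest degree.

Let $g_l$ be the determinant obtained by evaluating the family (N2) at $\sigma^0,\dots,\sigma^{2r-1}$. Put $q_{i,k}=k\sum_{u=2}^{k-2}z_{i,u}z_{i,k-u}$. The top component of $(\Cut\phi^i)(\sigma^e)$ is $M_i\theta_i^e(v_i+ew_i)$, where $v_i$ does not depend on $e$ and
$$w_i=\frac{q_{i,l-1}}{z_{i,l-1}}-\frac{2q_{i,l}}{z_{i,l}}+\frac{q_{i,l+1}}{z_{i,l+1}}.$$
By the confluent Vandermonde formula, the top component of $g_l$ is
$$\pm\prod_iM_i^2\theta_iw_i\prod_{i<j}(\theta_i-\theta_j)^4.$$

Choose a monomial order refining the weighting in which $z_{i,u}$ has weight $\sqrt u$. By concavity, the initial monomial of $q_{i,k}$ is $z_{i,\lfloor k/2\rfloor}z_{i,\lceil k/2\rceil}$. After clearing denominators, the three summands of $w_i$ have distinct initial monomials. So the top component of $f_lg_l$ is non-zero, and its initial monomial involves only variables $z_{i,u}$ with $|u-l|\leq1$ or $|u-l/2|\leq1$.

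These sets of variables are disjoint for our $m$ values of $l$. The $m$ top components thus have pairwise coprime initial monomials, and so cut out a set of codimension at least $m$ in $\CC^{rR}$. The same then holds in $\Aff_0$. It follows that the polynomials $f_lg_l$ cut out a set of codimension at least $m$ in $\Aff$. They have degree $O(K)$ and vanish at every point which is degenerate in rank $K$.
\end{proof}

Call a point of $\Aff$ {\sf ambiguous} if it is non-degenerate in all ranks from $R_0$ to $R$, and its jets of order $R$ satisfy \eqref{main} in all ranks up to $R$ together with some inequivalent tuple of complex jets.

\begin{prop}\label{ambiguous}
The ambiguous points lie in an algebraic subset of $\Aff$ of codimension at least $R/10$ and degree at most $(2rR)^{2rR}$.
\end{prop}

\begin{proof}
The equations \eqref{main} in ranks up to $R$ have degree at most $2rR$. They therefore define a subset of $\Aff\times\CC^{rR}$ of degree at most $(2rR)^{2rR}$. Let $Z$ be an irreducible component containing a non-degenerate and inequivalent solution. Both conditions are Zariski open, so they hold at the generic point of $Z$. The entries of the jets at this point generate a field of transcendence degree $\dim Z$, because the map to jets has finite fibres. By Proposition~\ref{rigid}, we have $\dim Z<rR-R/10$. It remains to project all such components to $\Aff$.
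\end{proof}

To count the partitions in these sets we use a standard variant of the Schwartz--Zippel lemma.

\begin{lem}\label{SZ}
Let $X_1,\dots,X_M$ be independent integer random variables, none of which takes any one value with probability more than $\alpha\leq1$. If $V\subseteq\CC^M$ is an algebraic set of codimension at least $c$, then $(X_1,\dots,X_M)\in V$ with probability at most $\alpha^c\deg V$.
\end{lem}

\begin{proof}
We may assume that $V$ is irreducible, and we use induction on $M$. If the first coordinate is constant on $V$, then $X_1$ takes this value with probability at most $\alpha$, and the codimension in the remaining coordinates is one smaller. Otherwise we condition on $X_1$. Each non-empty slice has the same codimension in $\CC^{M-1}$ as $V$ has in $\CC^M$, and no larger degree.
\end{proof}

\begin{proof}[Proof of Theorem A]
We discard a tuple $(\la^1,\dots,\la^r)$ if
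\begin{itemize}
\item[(a)] some $\la^i$ has a row or column longer than $n^{3/5}$; or
\item[(b)] it is degenerate in some rank $K$ with $R_0\leq K\leq n^{2/5}$; or
\item[(c)] it is ambiguous.
\end{itemize}
Suppose that a remaining tuple has the same Kronecker product as $(\mu^1,\dots,\mu^r)$. Since (b) and (c) fail, the two tuples of jets of order $R$ are equivalent. After replacing $(\mu^1,\dots,\mu^r)$ with an equivalent tuple, we have $y_k(\la^i)=y_k(\mu^i)$ for $k\leq R$. Lemma~\ref{onerank}(1) extends this to all $k\leq n^{2/5}$, and Lemma~\ref{separate} gives $\la^i=\mu^i$.

We now count the discarded tuples. Let $p(n)$ be the number of partitions of $n$. At most $n\,p(n-\lfloor n^{3/5}\rfloor)$ of them have a row longer than $n^{3/5}$. By the Hardy--Ramanujan formula, (a) accounts for a proportion $O(\exp(-n^{1/10}))$.

For (b) and (c) we use Fristedt's model \cite{Fri}. Let $q=\exp(-\pi/\sqrt{6n})$, and choose a random partition by making the differences $\la_j-\la_{j+1}$ independent, with the value $t\geq0$ having probability $(1-q^j)q^{jt}$. Conditioned on $|\la|=n$, this partition is uniformly distributed. The event $|\la|=n$ has probability asymptotic to $(96n^3)^{-1/4}$, and hence at least $1/n$.

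Take $r$ independent such partitions and condition on all rows after the $(R+1)$th. The first $R+1$ differences of each partition are still independent, and they are affine coordinates for the first $R+1$ rows. None takes any value with probability more than
$$1-q^{R+1}\leq2R/\sqrt n\leq 2n^{-0.49}=\alpha.$$
By Lemma~\ref{SZ} and Propositions~\ref{degenerate} and~\ref{ambiguous}, the probability that all $r$ partitions have size $n$ and that (b) or (c) holds is at most
$$n^{2/5}\,O(n^{2/5}\alpha)^m+\big((2rR)^{2r}\alpha^{1/10}\big)^R\leq n^{-m/20}+n^{-R/40}.$$
Conditioning on the sizes multiplies this bound by at most $n^r$. Since $m$ is at least a positive constant times $n^{1/(200r)}$, the total proportion discarded is at most $\exp(-n^{1/(200r)})$ for large $n$.
\end{proof}

\begin{thebibliography}{HMM}

\bibitem[BR]{BR} A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

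\bibitem[BK]{BK} C.~Bessenrodt and A.~Kleshchev, \emph{On Kronecker products of complex representations of the symmetric and alternating groups}, Pacific J. Math. \textbf{190} (1999), 201--223.

\bibitem[BEK]{BEK} P.~Borwein, T.~Erd\'elyi and G.~K\'os, \emph{Littlewood-type problems on $[0,1]$}, Proc. London Math. Soc. \textbf{79} (1999), 22--46.

\bibitem[BP]{BP} C.~Bowman and R.~Paget, \emph{The uniqueness of plethystic factorisation}, arXiv:1903.11133.

\bibitem[CM]{CM} M.~Christandl and G.~Mitchison, \emph{The spectra of quantum states and the Kronecker coefficients of the symmetric group}, Comm. Math. Phys. \textbf{261} (2006), 789--797.

\bibitem[DZ]{DZ} R.~Dvornicich and U.~Zannier, \emph{Newton functions generating symmetric fields and irreducibility of Schur polynomials}, Adv. Math. \textbf{222} (2009), 1982--2003.

\bibitem[Fri]{Fri} B.~Fristedt, \emph{The structure of random partitions of large integers}, Trans. Amer. Math. Soc. \textbf{337} (1993), 703--735.

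\bibitem[Hei]{Hei} J.~Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. \textbf{24} (1983), 239--277.

\bibitem[HMM]{HMM} N.~N.~Hung, A.~Moret\'o and L.~Morotti, \emph{Common zeros of irreducible characters}, arXiv:2304.12253.

\bibitem[IK]{IK} V.~Ivanov and S.~Kerov, \emph{The algebra of conjugacy classes in symmetric groups and partial permutations}, J. Math. Sci. \textbf{107} (2001), 4212--4230.

\bibitem[IO]{IO} V.~Ivanov and G.~Olshanski, \emph{Kerov's central limit theorem for the Plancherel measure on Young diagrams}, Symmetric Functions 2001: Surveys of Developments and Perspectives, Kluwer, 2002, 93--151.

\bibitem[Kat]{Kat} J.~Katriel, \emph{Explicit expressions for the central characters of the symmetric group}, Discrete Appl. Math. \textbf{67} (1996), 149--156.

\bibitem[KO]{KO} S.~Kerov and G.~Olshanski, \emph{Polynomial functions on the set of Young diagrams}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{319} (1994), 121--126.

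\bibitem[Lee]{Lee} Lee Tae Young, \emph{Relations between values and zeros of irreducible characters of symmetric groups}, arXiv:2601.01379.

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford University Press, 1995.

\bibitem[MS]{MS} K.~Mulmuley and M.~Sohoni, \emph{Geometric complexity theory II: towards explicit obstructions for embeddings among class varieties}, SIAM J. Comput. \textbf{38} (2008), 1175--1206.

\bibitem[Raj]{Rajan} C.~S.~Rajan, \emph{Unique decomposition of tensor products of irreducible representations of simple algebraic groups}, Ann. of Math. \textbf{160} (2004), 683--704.

\bibitem[Sta00]{Sta00} R.~P.~Stanley, \emph{Positivity problems and conjectures in algebraic combinatorics}, Mathematics: frontiers and perspectives, Amer. Math. Soc., 2000, 295--319.

\bibitem[Sta03]{Sta03} R.~P.~Stanley, \emph{Irreducible symmetric group characters of rectangular shape}, S\'em. Lothar. Combin. \textbf{50} (2003/04), Art. B50d.

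\end{thebibliography}

\end{document}
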